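# Functional Renormalisation Group for Brownian Motion: The Effective Equation of Motion as an Exact Speed Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Local Potential Approximation (LPA) of the functional Renormalisation Group (fRG), the average position of a Brownian particle slides without noise down the effective potential. We prove that this effective equation of motion (EEOM), so far an uncontrolled approximation, is an exact bound. If the particle is equilibrated under a constant force of any strength and the force is then removed, the true average never gets ahead of the LPA solution. This holds at all times and temperatures and for every smooth confining potential, however many barriers it has. It also holds for any number of degrees of freedom with ferromagnetic couplings, including lattice $\phi^4$ theory in any dimension and volume. For each potential, no other autonomous first order equation gives a better bound. We deduce bounds for a fixed initial position and for the covariance. For a single particle we also obtain the integrated error of the LPA in quadratures and an explicit error bound that is uniform in time.

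## I. Introduction

A colloid released from a trap, a magnet whose field is switched off and a light scalar field during inflation all relax under the combined action of a force and noise. Their equilibrium properties follow from the Boltzmann distribution, but the approach to equilibrium requires a Fokker-Planck equation or a large ensemble of trajectories. One would like to know how much of this approach is already fixed by equilibrium information.

The functional Renormalisation Group (fRG) [1] suggests an answer. Wilkins, Rigopoulos and Masoero [2] applied it to the overdamped Langevin equation and derived *effective equations of motion* (EEOM) from the effective action. In the Local Potential Approximation (LPA) their equation for the average position is $\dot\chi=-U'(\chi)$, where $U$ is the equilibrium effective potential. Wavefunction Renormalisation (WFR) adds a position dependent friction. Numerical tests in [3] found good agreement at moderate and high temperatures and poorer agreement at low ones. These equations come from truncating a derivative expansion with no small parameter, and in field theory that expansion has recently been shown to diverge [4]. The derivation therefore gives neither the size nor the sign of the error.

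The same equation has appeared under other names. It is the nonlinear form of Van Hove's conventional theory of critical slowing down [5], the analogue of the effective field method for ferrofluids [6], and the simplest quasi-equilibrium closure of kinetic theory [7]. In *linear* response such an approximation is known to overestimate the relaxation rate [8, 9]; see [10, 11] for recent bounds on equilibrium correlation times and spectral gaps. Those arguments use spectral or variational properties of equilibrium correlations, which do not control the response to a finite quench. For finite quenches there are scaling arguments [12], a formula for the time integral of the relaxation in one dimension [13], and error estimates for reduced dynamics that rely on a separation of timescales [14]. There are also thermodynamic speed limits based on entropy production [15, 16].

Here we show that the LPA equation bounds the full nonlinear relaxation curve at every instant, with no small parameter and no convexity assumption. To our knowledge this is new even for one particle. It contains the linear response bound as a limit and is stronger than the bound that follows from the thermodynamic speed limit. Readers who want only the results will find them in Secs. III and V.

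In Sec. II we define the quench and recall the LPA. In Sec. III we state the bounds for the one and two point functions. Sec. IV derives the main bound from a family of auxiliary flow equations. In Sec. V we show that it is optimal, compute its error, apply it to lattice field theory and show that the condition on the couplings cannot be dropped. We summarise in Sec. VI. Appendices A–C supply the technical steps of the proof.

## II. Brownian motion and the effective potential

This section fixes notation and collects the standard facts that we need.

### A. The quench

We use the dimensionless variables of [2] and allow $n$ degrees of freedom:

$$
\dot x_i=-V_{,i}(x)+\eta_i(t),\qquad \langle\eta_i(t)\eta_p(t')\rangle=\Upsilon\,\delta_{ip}\,\delta(t-t'). \tag{1}
$$

The potential is smooth and satisfies two conditions:

- **(C1)** *Confinement:* $V(x)/|x|\to\infty$ as $|x|\to\infty$.
- **(C2)** *Ferromagnetic couplings:* $V_{,ip}\le0$ whenever $i\ne p$.

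For the single particle of [2], $n=1$ and (C2) is empty. We follow a coordinate $q=b\cdot x$ with $b_i\ge0$ and $|b|=1$. For $n=1$ this is just the position.

We write $\nu(f)$ for the average of $f$ in a distribution $\nu$. Under a constant force $j$ acting on $q$, the equilibrium distribution and average are

$$
\mu_j(dx)\propto e^{-2[V(x)-jq]/\Upsilon}dx,\qquad M(j)=\mu_j(q). \tag{2}
$$

Note that $M'(j)=(2/\Upsilon)\,\mathrm{Var}_{\mu_j}(q)>0$.

Let $P_tf(x)$ be the average of $f(x(t))$ for a trajectory of (1) starting at $x$. Since $\mu_0$ is normalisable, trajectories do not escape to infinity and $P_t=e^{tL}$ is self-adjoint on $L^2(\mu_0)$, with $L=(\Upsilon/2)\nabla^2-\nabla V\cdot\nabla$ [17]. We prepare the system in $\mu_h$ and remove the force at $t=0$. The true average is then

$$
m(t)=\mu_h(P_tq). \tag{3}
$$

Write $x\le y$ if $x_i\le y_i$ for all $i$, and call a function increasing if it is nondecreasing in this order. Condition (C2) has two well known consequences.

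- **(F1)** *The FKG inequality* [18]. Square integrable increasing functions have nonnegative covariance in $\mu_j$. Hence $\mu_j(f)$ is nondecreasing in $j$ for increasing $f$ of at most linear growth.
- **(F2)** *Order preservation* [19]. Two solutions of (1) with the same noise and ordered initial positions stay ordered. This remains true if the lower one feels an extra force with nonpositive components. In particular $P_tq$ is increasing.

For $h>0$, self-adjointness and (F2) give

$$
\dot m(t)=-h\,\mu_h(b\cdot\nabla P_tq)\le0,\qquad \dot m(0)=-h. \tag{4}
$$

### B. Local Potential Approximation

The effective potential $U$ is the Legendre transform of the equilibrium generating function of $q$. Up to a constant it is defined by

$$
U'(M(j))=j. \tag{5}
$$

For $n=1$ it is exactly the endpoint of the LPA flow with the Callan-Symanzik regulator [2, 20]. For $n>1$ we always mean the exact effective potential (5). The EEOM of [2] for our quench is

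$$
\dot\chi=-U'(\chi),\qquad \chi(0)=M(h). \tag{6}
$$

Setting $\chi=M(r)$, its solution for $h>0$ is

$$
\chi(t)=M(r)\quad\text{when}\quad t=\theta(r)\equiv\int_r^h\frac{M'(j)}{j}\,dj. \tag{7}
$$

As $r$ decreases from $h$ to $0$, $\theta$ increases from $0$ to $\infty$ and $\chi$ approaches $\chi_{eq}=M(0)$.

## III. The effective equations of motion as bounds

### A. The bound for the one point function

Our main result is the following.

*Assume (C1) and (C2). For every temperature $\Upsilon>0$, every force $h>0$ and every time $t\ge0$,*

$$
\boxed{\,m(t)\ \ge\ \chi(t)\,} \tag{8}
$$

*where $m$ is the true average (3) and $\chi$ solves the EEOM (6).*

For $h<0$ the inequality is reversed, as one sees by sending $x\to-x$. A quench between two nonzero forces is covered by absorbing the final force into $V$.

Equivalently, the time needed to reach a given average obeys

$$
t\ \ge\ \int_{m(t)}^{M(h)}\frac{dy}{U'(y)}. \tag{9}
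$$

This can be compared with the thermodynamic speed limit [15, 16], which bounds the squared displacement by $t$ times the free energy dissipated. The dissipation is at most $U(M(h))-U(m(t))$, so that limit yields

$$
t\ \ge\ \frac{[M(h)-m(t)]^2}{U(M(h))-U(m(t))}. \tag{10}
$$

By the Cauchy-Schwarz inequality, (9) implies (10). The improvement is unbounded, since the right hand side of (9) diverges as $m\to\chi_{eq}$ while that of (10) stays finite. For $V=x^2/2$, for example, (9) is an equality and (10) reads $t\ge2\tanh(t/2)$.

We will prove (8) in the form

$$
m(t)\ \ge\ M(r)+r\,[\theta(r)-t]\qquad\text{for all }0<r<h. \tag{11}
$$

The right hand side is the tangent to $\chi$ at time $\theta(r)$. Choosing $r$ so that $\theta(r)=t$ gives (8).

### B. A fixed initial position

Suppose instead that the system starts at a point $z$, as in [3]. Equation (6) cannot then be a bound in general. For $n=1$ the true initial velocity is $-V'(z)$, and a narrow bump can make it arbitrarily large while hardly changing $U$. The remedy is to compute the effective potential with a wall at the starting point.

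*Let $M_z(j)$ be the average of $q$ in $\mu_j$ conditioned on $x\le z$. Under (C1) and (C2), for all $t>0$,*

$$
P_tq(z)\ \ge\ M_z(r),\qquad\text{where}\quad t=\int_r^\infty\frac{M_z'(j)}{j}\,dj. \tag{12}
$$

The right hand side solves the LPA equation of the walled system, starting from $b\cdot z$. We derive (12) from (11) in Appendix C.

### C. The bound for the two point function

Let $G_j(t)$ be the true covariance of $q(0)$ and $q(t)$ after a quench from the force $j$. Differentiating (3) with respect to the initial force gives $G_j=(\Upsilon/2)\,\partial_jm$.

The covariance EEOM of [2] is $G(t,0)=G_{00}Y(t)/Y(0)$, where $G_{00}$ is the initial variance and $Y$ is the decaying solution of $\ddot Y=(U''^2+U'U''')Y$ along $\chi(t)$. Direct substitution shows that $Y=U'(\chi(t))$. Since $\partial\chi(t)/\partial\chi(0)=U'(\chi(t))/U'(\chi(0))$, the LPA prediction is $G_j^{\rm LPA}=(\Upsilon/2)\,\partial_j\chi$.

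Both $m$ and $\chi$ equal $\chi_{eq}$ when $j=0$, so (8) is equivalent to

$$
\int_0^hG_j(t)\,dj\ \ge\ \int_0^hG^{\rm LPA}_j(t)\,dj . \tag{13}
$$

Dividing by $h$ and letting $h\to0$ gives $G_0(t)\ge G_0(0)\,e^{-U''(\chi_{eq})t}$. This is the classical linear response bound, of the type proved in [8, 9].

## IV. Deriving the bound

Rescaling $x$ by $\sqrt{\Upsilon/2}$ and $V$ by $\Upsilon/2$ leaves the form of (11) unchanged, so in this section and the appendices we set $\Upsilon=2$. Define $W(j)=\ln\mu_0(e^{jq})$, so that $W'=M$, and fix $0<r<h$.

We first assume that all $b_i>0$ and that $V$ is *regular*. By this we mean that (C2) holds, that every derivative of $V$ of order one or higher is bounded, and that

$$
V(x)\ge\Lambda\sum_i|x_i|-\text{const},\qquad\Lambda=4h+1. \tag{14}
$$

Appendix C obtains the general case as a limit.

The construction can be motivated as follows. For each force $j$, consider the free energy cost of pushing $\mu_j$ below the actual distribution. A coordinate that descends with speed $v<j$ raises this cost at a rate $v(j-v)$, and

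$$
\int_v^\infty v(j-v)\,\frac{2\,dj}{j^3}=1
$$

whatever the value of $v$. The costs, weighted by $2\,dj/j^3$, should therefore form a clock that cannot run fast. The functions $\phi_l$ below act as Lagrange multipliers for the ordering constraints. The proof does not rely on this picture.

### A. A ladder of forces

Take $N$ large enough that $\Delta=(h-r)/N\le1$. Put $s_l=r+l\Delta$ for $0\le l\le N$, and $s_{N+1}=\infty$. For $1\le l\le N+1$ define weights $c_l$ and forces $j_l$ by

$$
c_l=\frac1{s_{l-1}^2}-\frac1{s_l^2},\qquad c_lj_l=\frac2{s_{l-1}}-\frac2{s_l}. \tag{15}
$$

Then $\sum_lc_l=r^{-2}$ and $s_{l-1}<j_l<s_l$. The top rung has $c_{N+1}=h^{-2}$ and $j_{N+1}=2h$. We also define

$$
a_l(w)=\frac1w-\frac2{s_l}+\frac{w}{s_l^2},\qquad\text{so that}\qquad a_l(w)-a_{l-1}(w)=c_l(j_l-w). \tag{16}
$$

For $l\le N$, $a_l$ is a decreasing bijection from $(0,s_l]$ to $[0,\infty)$. Call its inverse $w_l$.

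Let $\tilde w_l$ be a smooth, bounded, nonincreasing function on $\mathbb R$ with bounded derivatives, such that $\tilde w_l(0)=s_l$ and $|\tilde w_l-w_l|\le\Delta^2$ on $[0,\infty)$. To obtain one, extend $w_l$ by the constant $s_l$ to negative arguments and convolve with a narrow smooth kernel supported on the positive axis. Now set

$$
\alpha_l(A)=A+\frac2{s_l}-\frac{2\tilde w_l(A)}{s_l^2},\qquad \beta_l(A)=\frac{\tilde w_l(A)^2}{s_l^2}, \tag{17}
$$

with $\alpha_{N+1}(A)=A$ and $\beta_{N+1}=0$. Each $\alpha_l$ vanishes at $A=0$, and its derivative is bounded and at least one. Also $\beta_0(0)=1$.

These functions are designed to satisfy one algebraic inequality. Write $\Xi_l(A,v)=\alpha_l(A)\,v+\beta_l(A)$. Then for $1\le l\le N+1$ and all $A,A'\ge0$,

$$
\Xi_l(A,v)\le\Xi_{l-1}(A',v)+C\Delta^2\qquad\text{when}\quad v=j_l-\frac{A-A'}{c_l}, \tag{18}
$$

where $C$ depends only on $r$. This is proved in Appendix A.

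### B. The auxiliary flow equations

For $0\le l\le N+1$ let $\phi_l(t,x)$ solve

$$
\partial_t\phi_l=\sum_i\Big[b_i\,(\partial_i-V_{,i})\,\alpha_l(A_{l,i})-b_i^2\,\beta_l(A_{l,i})\Big],\qquad A_{l,i}\equiv\frac{\partial_i\phi_l}{b_i}, \tag{19}
$$

with $\phi_l(0,x)=a_l(r)\,q$. Appendix B shows that a classical solution exists for all times and has two properties:

1. On finite time intervals, $\phi_l-a_l(r)q$ is bounded, as are its time derivative and its first two space derivatives.
2. $\phi_l$ is increasing in $x$, that is, $A_{l,i}\ge0$.

The two ends of the ladder are explicit. At the bottom, $a_0(r)=0$, $\alpha_0(0)=0$ and $\beta_0(0)=1$. At the top, (19) is the backward Fokker-Planck equation. Hence

$$
\phi_0=-t,\qquad \phi_{N+1}=\frac1r\,P_tq. \tag{20}
$$

The ladder thus interpolates between the elapsed time and the quantity we want to bound.

### C. A monotone functional

Put $f_l=(\phi_l-\phi_{l-1})/c_l$ and define

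$$
\Psi(t)=-\sum_{l=1}^{N+1}c_l\,\ln\mu_0\big(e^{\,j_lq-f_l}\big). \tag{21}
$$

By (16), every exponent equals $rq$ at $t=0$, and so

$$
\Psi(0)=-W(r)/r^2. \tag{22}
$$

At later times each exponent differs from $rq$ by a bounded function with bounded gradient and bounded time derivative. Together with (14), this justifies the differentiations and integrations by parts that follow.

Let $\nu_l$ be the probability distribution proportional to $e^{\,j_lq-f_l}\mu_0$. Then

$$
\dot\Psi=\sum_{l=1}^{N+1}\nu_l\big(\partial_t\phi_l-\partial_t\phi_{l-1}\big). \tag{23}
$$

The density of $\nu_l$ has logarithmic derivative $-V_{,i}+b_iv_{l,i}$, where

$$
v_{l,i}=j_l-\frac{A_{l,i}-A_{l-1,i}}{c_l}.
$$

Integration by parts therefore gives $\nu_l\big((\partial_i-V_{,i})g\big)=-b_i\,\nu_l(v_{l,i}\,g)$. Applying this to both terms of (23), we find

$$
\dot\Psi=\sum_{l=1}^{N+1}\sum_ib_i^2\;\nu_l\Big(\Xi_{l-1}(A_{l-1,i},v_{l,i})-\Xi_l(A_{l,i},v_{l,i})\Big). \tag{24}
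$$

The potential has dropped out of the integrand, which is exactly the combination controlled by (18). Since the $A_{l,i}$ are nonnegative and $\sum_ib_i^2=1$,

$$
\Psi(t)\ \ge\ -\frac{W(r)}{r^2}-C(N+1)\Delta^2\,t. \tag{25}
$$

### D. Comparison with equilibrium

It remains to bound $\Psi(t)$ from above. Let $\pi_l=\mu_{j_l}$ for $l\le N$, and let $\pi_{N+1}=\mu_h$. For $l\le N$, Jensen's inequality gives

$$
\ln\mu_0\big(e^{\,j_lq-f_l}\big)=W(j_l)+\ln\pi_l\big(e^{-f_l}\big)\ \ge\ W(j_l)-\pi_l(f_l).
$$

On the top rung, where $j_{N+1}=2h$, it gives

$$
\ln\mu_0\big(e^{2hq-f_{N+1}}\big)\ \ge\ W(h)+hM(h)-\pi_{N+1}(f_{N+1}).
$$

Summing with the weights $c_l$,

$$
\Psi(t)\le-\sum_{l=1}^Nc_lW(j_l)-\frac{W(h)}{h^2}-\frac{M(h)}h+\sum_{l=1}^{N+1}\pi_l(\phi_l-\phi_{l-1}). \tag{26}
$$

Using (20), the last sum can be rearranged as

$$
\frac{m(t)}r+t+\sum_{l=1}^N\big[\pi_l(\phi_l)-\pi_{l+1}(\phi_l)\big].
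$$

Each bracket is nonpositive by (F1), because $\phi_l$ is increasing and $j_1<\dots<j_N<h$.

We now combine (25) with (26) and let $N\to\infty$. The error term in (25) vanishes, and $\sum_{l\le N}c_lW(j_l)$ is a Riemann sum for the measure $2\,dj/j^3$. This leaves

$$
\frac{m(t)}r+t\ \ge\ \int_r^h\frac{2W(j)}{j^3}\,dj+\frac{W(h)}{h^2}-\frac{W(r)}{r^2}+\frac{M(h)}h. \tag{27}
$$

Two integrations by parts turn the right hand side into $M(r)/r+\theta(r)$. This is (11), and with Appendix C the proof of (8) is complete.

## V. Accuracy and range of the bound

We restore $\Upsilon$ and take $h>0$ throughout.

### A. Optimality

Fix any potential satisfying (C1) and (C2). Suppose that the solutions of some other equation $\dot y=-f(y)$, with $y(0)=M(h)$, satisfy $y(t)\le m(t)$ for every $h>0$. Comparing initial slopes using (4) gives $f(M(h))\ge h$. Thus $f\ge U'$ above $\chi_{eq}$, and so $y(t)\le\chi(t)$.

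*The LPA is therefore the best autonomous first order lower bound, for each potential and each temperature separately.*

In particular the WFR equation of [2], $\dot\chi=-U'/\zeta_{,\chi}^2$, is not a lower bound for a quench that starts where $\zeta_{,\chi}^2>1$. It may of course still be the better approximation at late times.

We can also identify when (8) is saturated. Assume that $\nabla V$ grows at most exponentially, and let $F=b\cdot\nabla V$. Then $q$ and $u=d\mu_h/d\mu_0$ lie in the domain of $L$, with $Lq=-F$ and $Lu=(2h/\Upsilon)(h-F)u$. Integration by parts gives $\mu_h(F)=h$ and $\mathrm{Cov}_{\mu_h}(F,q)=\Upsilon/2$. Using $\ddot m(0)=\mu_0(Lu\,Lq)$ and $\ddot\chi=U''U'$, we obtain

$$
\ddot m(0)-\ddot\chi(0)=\frac{2h}{\Upsilon}\,\mathrm{Var}_{\mu_h}\big(F-U''(M(h))\,q\big). \tag{28}
$$

This vanishes only if $F$ is an affine function of $q$. In that case $q$ is a decoupled Ornstein-Uhlenbeck process and (6) is exact. Hence $m\equiv\chi$ if and only if $V$ is a quadratic in $q$ plus a function of the orthogonal coordinates.

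### B. The error for a single particle

Let $n=1$ and suppose that $V'(x)\,\mathrm{sgn}(x)\to\infty$, so that $L$ has a spectral gap. Write $\rho_j$ for the density of $\mu_j$.

The area under the true relaxation curve is known in quadratures [13]. It equals $\mu_h(g)-\mu_0(g)$, where $-Lg=x-\chi_{eq}$, and integrating this equation once gives

$$
g'(x)=\frac{2}{\Upsilon\rho_0(x)}\int_x^\infty(y-\chi_{eq})\,\rho_0(y)\,dy.
$$

The area under the LPA curve follows from (7). In general a difference of areas says little about the distance between two curves, since they may cross. By (8) these curves do not cross, and the difference is the whole error:

$$
\begin{aligned}
\mathcal E\equiv\int_0^\infty|m-\chi|\,dt={}&\int_{-\infty}^\infty dx\;g'(x)\int_x^\infty[\rho_h(y)-\rho_0(y)]\,dy\\
&-\int_0^h\frac{[M(j)-\chi_{eq}]\,M'(j)}{j}\,dj .
\end{aligned} \tag{29}
$$

This also controls the error at each instant. Let $e=m-\chi$. Since $\dot m\le0$ and $\dot\chi\ge-h$, we have $e(s)\ge e(t)-h(t-s)$ for $s\le t$. Taking $s=0$ shows that $t\ge e(t)/h$. Now integrate over the interval of length $e(t)/h$ that ends at $t$, and use $e\ge0$ elsewhere. This gives $\mathcal E\ge e(t)^2/(2h)$, and therefore

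$$
\chi(t)\ \le\ m(t)\ \le\ \chi(t)+\sqrt{2h\,\mathcal E}\qquad\text{for all }t\ge0. \tag{30}
$$

Every quantity in these bounds is computed from Boltzmann distributions. The accuracy of the EEOM for a given potential, temperature and quench can thus be certified without solving the dynamics. The bounds need not be close: when relaxation requires crossing a high barrier, $\mathcal E$ is large, and (29) detects this.

### C. Lattice field theory

Conditions (C1) and (C2) hold for

$$
V=\sum_i\big(\lambda x_i^4+\kappa x_i^2\big)+\sum_{i<p}K_{ip}(x_i-x_p)^2,\qquad\lambda>0,\quad K_{ip}\ge0,
$$

on any finite graph and for either sign of $\kappa$. Equation (1) is then Model A dynamics for lattice $\phi^4$ theory.

Choose $b_i=n^{-1/2}$. Let $\bar M(j)$ be the equilibrium magnetisation per site in a uniform field $j$, and let $\bar m(t)$ be the magnetisation per site after a field $H$ is switched off. After an integration by parts, (11) becomes

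$$
\bar m(t)\ \ge\ r\left[\frac{\bar M(H)}H+\int_r^H\frac{\bar M(j)}{j^2}\,dj-t\right],\qquad0<r<H. \tag{31}
$$

The number of sites does not appear explicitly. If $\bar M$ has a thermodynamic limit, (31) therefore holds in that limit, with $\bar m$ understood as a lower limit.

Suppose that at a critical point the limiting equation of state is $\bar M(j)\sim Bj^{1/\delta}$ as $j\to0$, with $\delta>1$. Choosing $r=[B/((\delta-1)t)]^{\delta/(\delta-1)}$ gives

$$
\liminf_{t\to\infty}\;t^{1/(\delta-1)}\,\bar m(t)\ \ge\ \left(\frac{B^\delta}{\delta-1}\right)^{1/(\delta-1)}. \tag{32}
$$

Under the usual scaling hypotheses, the exponent here corresponds to the classical inequality $z\ge\gamma/\nu$ for the dynamic exponent. That inequality has been strengthened to $z\ge2$ for the kinetic Ising model [11], and we claim no improvement of the exponent. What is new is that the conventional theory bounds the whole nonlinear curve, including its amplitude.

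### D. Couplings of mixed sign

The bound can fail without (C2). Take $n=2$, $q=x$ and

$$
V(x,y)=\tfrac12x^2+\tfrac{\epsilon}{2}(y-\sin x)^2,\qquad\epsilon>0,
$$

for which $V_{,xy}=-\epsilon\cos x$ changes sign. Integrating out $y$ gives $U=\chi^2/2$ at every temperature, so $\chi(t)=he^{-t}$.

Let $h=3\pi/2$. As $\Upsilon\to0$, the initial distribution concentrates at $(h,-1)$ and $m(t)$ converges to the noiseless trajectory from that point. At fixed $t$ this trajectory is

$$
x(t)=he^{-t}-\epsilon\int_0^te^{-(t-s)}\big[1+\sin(he^{-s})\big]\cos(he^{-s})\,ds+O(\epsilon^2).
$$

The integral tends to $1$ as $t\to\infty$. Choosing first $t$ large, then $\epsilon$ small and finally $\Upsilon$ small gives $m(t)<\chi(t)$.

## VI. Summary

We have proved that the LPA effective equation of motion of [2] is a speed limit for relaxation after a force quench. The result (8) holds arbitrarily far from equilibrium and at all temperatures, including those at which the derivative expansion is numerically poor. It covers every smooth confining potential for one particle, and every such potential with ferromagnetic couplings for many. Among autonomous first order equations the bound cannot be improved, and it can fail for couplings of mixed sign.

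The bound also yields (12) for a fixed initial position and (13) for the covariance. For one particle, knowing the sign of the error gives its integral exactly, (29), and a bound valid at all times, (30).

We have not obtained a corresponding statement for the equal time variance out of equilibrium, or an error estimate for WFR. Both remain open.

## Appendix A: Derivation of the algebraic inequality

Completing the square in (17) gives

$$
\Xi_l(A,v)=v\left(A+\frac2{s_l}-\frac v{s_l^2}\right)+\frac{\big(v-\tilde w_l(A)\big)^2}{s_l^2},
$$

where the terms containing $s_l$ are absent for $l=N+1$. By (15), the first terms of $\Xi_l(A,v)$ and $\Xi_{l-1}(A',v)$ differ by $v\,[A-A'-c_l(j_l-v)]$. This vanishes for the $v$ in (18). Hence

$$
\Xi_l(A,v)-\Xi_{l-1}(A',v)=\frac{\big(v-\tilde w_l(A)\big)^2}{s_l^2}-\frac{\big(v-\tilde w_{l-1}(A')\big)^2}{s_{l-1}^2}. \tag{A1}
$$

For $l=N+1$ this is nonpositive. For $l\le N$, put $w=w_l(A)$ and $w'=w_{l-1}(A')$. We claim that either $w$ lies between $v$ and $w'$, or $|v-w|\le\Delta$.

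1. Suppose that $w\le s_{l-1}$. By (16), $A=a_{l-1}(w)+c_l(j_l-w)$. By the definition of $v$, $A=a_{l-1}(w')+c_l(j_l-v)$. Subtracting gives
$$
c_l(w-v)=a_{l-1}(w)-a_{l-1}(w').
$$
Since $a_{l-1}$ is decreasing on $(0,s_{l-1}]$, $w-v$ has the sign of $w'-w$. Thus $w$ lies between $v$ and $w'$.

2. Suppose that $w>s_{l-1}$. Then $A<a_l(s_{l-1})=c_l(j_l-s_{l-1})$. Together with $A'\ge0$, this gives $v>s_{l-1}\ge w'$. If $v\ge w$, then $w$ again lies between $v$ and $w'$. Otherwise $s_{l-1}<v<w\le s_l$, and so $|v-w|\le\Delta$.

If $|v-w|\le\Delta$, then (A1) is at most $(\Delta+\Delta^2)^2/r^2\le4\Delta^2/r^2$.

If $w$ lies between $v$ and $w'$, set $y=|v-\tilde w_{l-1}(A')|$. Then $|v-\tilde w_l(A)|\le y+2\Delta^2$, and the Cauchy-Schwarz inequality gives

$$
\frac{(y+2\Delta^2)^2}{s_l^2}\le\frac{y^2}{s_{l-1}^2}+\frac{4\Delta^4}{s_l^2-s_{l-1}^2}.
$$

In this case (A1) is at most $2\Delta^3/r$. This proves (18) with $C=\max(4/r^2,\,2/r)$.

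## Appendix B: Solutions of the auxiliary flow

Fix $l$, drop it from the notation, and let $V$ be regular.

*Existence.* The function $\psi=\phi-a(r)q$ has zero initial data and obeys a scalar quasilinear equation in divergence form. Its diffusion matrix is diagonal, with entries $\alpha'(A_i)$ lying between $1$ and a constant. The remaining terms are smooth, do not involve $\psi$ itself, and grow at most linearly in $\nabla\psi$. These bounds, and those on the derivatives of the coefficients, are uniform in $x$.

For such an equation, Theorem 8.1 in Chapter V of [21] provides a classical solution of the Cauchy problem on any finite time interval. The functions $\psi$, $\partial_t\psi$, $\nabla\psi$ and $\nabla^2\psi$ are bounded and Hölder continuous, and interior regularity makes $\psi$ smooth for $t>0$. This is property 1. For $l=N+1$, Itô's formula identifies the solution with $P_tq/r$.

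*Monotonicity.* Let $u_p=\partial_p\phi$. Since $\alpha(0)=0$, we can write $b_i\alpha(A_i)=\gamma_iu_i$, where $\gamma_i=\int_0^1\alpha'(\sigma A_i)\,d\sigma$ is positive and bounded. Differentiating (19) gives

$$
\partial_tu_p=\sum_i\Big[\partial_i\big(\alpha'(A_i)\,\partial_iu_p\big)-\big(V_{,i}\,\alpha'(A_i)+b_i\,\beta'(A_i)\big)\partial_iu_p\Big]-\sum_iV_{,ip}\,\gamma_i\,u_i. \tag{B1}
$$

We regard this as a linear parabolic system for the $u_p$. Its coefficients are bounded by property 1, and by (C2) the couplings between different components are nonnegative. The initial data $a(r)b_p$ are also nonnegative.

For $K$ sufficiently large and any $\epsilon>0$, the functions $u_p+\epsilon e^{Kt}(1+|x|^2)$ form a strict supersolution of (B1). They are positive at $t=0$ and for large $|x|$. Suppose that one of them vanishes, and consider the first time and a point at which it does. There its time derivative is nonpositive, while the right hand side of (B1) evaluated on these functions is nonnegative. This contradicts the strict supersolution property. Letting $\epsilon\to0$ gives $u_p\ge0$, which is property 2.

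## Appendix C: General potentials and fixed initial positions

*General potentials.* Let $V$ satisfy (C1) and (C2). By (C1) it obeys (14). Choose a smooth function $\kappa$ with $0\le\kappa'\le1$, such that $\kappa(y)=0$ for $y\le0$ and $\kappa(y)=y-1$ for $y\ge2$. For $R>0$ define

$$
\sigma_R(y)=y-\mathrm{sgn}(y)\,\kappa(|y|-R),
$$

$$
V_R(x)=V\big(\sigma_R(x_1),\dots,\sigma_R(x_n)\big)+\Lambda\sum_i\kappa(|x_i|-R).
$$

The function $\sigma_R$ is nondecreasing and is constant on each side outside a bounded interval. Hence $V_R$ satisfies (C2) and has bounded derivatives. Since $|y|=|\sigma_R(y)|+\kappa(|y|-R)$, it also obeys (14) with a constant independent of $R$. Thus $V_R$ is regular and (11) holds for it.

Now $V_R=V$ on the cube $[-R,R]^n$. By dominated convergence, the right hand side of (11) converges to its value for $V$ as $R\to\infty$. For the left hand side we write

$$
m(t)=e^{-W(h)}\,\big\langle e^{hq(0)}\,q(t)\big\rangle_{\rm st}, \tag{C1$'$}
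$$

where the average is over the stationary process with initial distribution $\mu_0$.

On paths that stay inside the cube up to time $t$, the stationary laws for $V$ and $V_R$ agree up to the ratio of their partition functions, which tends to one. The probability of these paths also tends to one, so the laws converge in total variation. By stationarity and the Cauchy-Schwarz inequality, the second moment of $e^{hq(0)}q(t)$ is at most $[\mu_0(e^{4hq})\,\mu_0(q^4)]^{1/2}$. By (14) this is bounded uniformly in $R$. The averages therefore converge, and (11) holds for $V$.

Finally, both sides of (11) are continuous in $b$, by the stationary representation above and dominated convergence. This allows some of the $b_i$ to vanish.

*Fixed initial position.* The functions $P_t\max(q,0)$ and $P_t\max(-q,0)$ lie in $L^2(\mu_0)$ and are monotone by (F2). They are therefore finite everywhere, and $P_tq(z)$ is well defined.

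Let $\omega$ be smooth, zero on $(-\infty,0]$ and strictly increasing on $(0,\infty)$. The potential

$$
V^K=V+K\sum_i\omega(x_i-z_i),\qquad K>0,
$$

satisfies (C1) and (C2), and its extra force is nonpositive. Marking its associated quantities with a superscript $K$, (F2) and (11) give

$$
\mu_h^K(P_tq)\ \ge\ \mu_h^K(P_t^Kq)\ \ge\ M^K(r)+r\,[\theta^K(r)-t].
$$

As $K\to\infty$, the density $d\mu_h^K/d\mu_0$ converges in $L^2(\mu_0)$ to that of $\mu_h$ conditioned on $x\le z$. Since $P_tq$ is increasing, the limit of the left hand side is at most $P_tq(z)$. The right hand side converges by dominated convergence, and we obtain

$$
P_tq(z)\ \ge\ M_z(r)+r\left[\int_r^h\frac{M_z'(j)}j\,dj-t\right].
$$

Now let $h\to\infty$. The integral remains finite because $M_z\le b\cdot z$, and it decreases continuously from $\infty$ to $0$ as $r$ runs over $(0,\infty)$. Choosing $r$ so that it equals $t$ gives (12).
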